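\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hq}{\hat{H}_q}

\begin{document}

\title{Linked Leonard pairs and the universal DAHA of type $(C_1^\vee,C_1)$:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_0,t_1,t_2,t_3$ be the generators of the universal double affine Hecke algebra of type
$(C_1^\vee,C_1)$, with $q$ not a root of unity.
Consider a finite-dimensional irreducible module on which $t_3t_0$ and $t_0t_1$ are diagonalizable
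and $t_0$ has two eigenvalues.
Nomura and Terwilliger showed that both eigenspaces of $t_0$ carry Leonard pairs of $q$-Racah type,
and they listed the Huang data of the Leonard pairs that are linked in this way.
We give a short proof of both results.
It uses the eigenvalue multiplicities of the $t_i$ and an elementary lemma on two quadratic
operators, and it computes no matrix larger than $2\times 2$.
We also show that the list contains one family, with diameters $1$ and $0$, that is not linked.
Outside this family the classification is correct as stated.
\end{abstract}

\section{Introduction}

In what follows $\F$ is an algebraically closed field, and $q$ is a nonzero element of $\F$
that is not a root of unity. Modules are nonzero and have finite dimension over $\F$.

Our subject is two theorems of Nomura and Terwilliger \cite{NT}, and we start with the
definitions needed to state them.
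Call a square matrix \emph{irreducible tridiagonal} if its $(r,s)$-entry is zero for $|r-s|>1$
and nonzero for $|r-s|=1$.

\begin{definition}[See {\cite[Definition 1.1]{T1}}]
Linear maps $A,A^*$ on a vector space of dimension $d+1\ge 1$ form a \emph{Leonard pair of
diameter $d$} if each of them is irreducible tridiagonal in some eigenbasis of the other.
An ordering of the eigenvalues that comes from such an eigenbasis is called \emph{standard}.
\end{definition}

Two Leonard pairs are \emph{isomorphic} if a linear bijection carries one onto the other.
For $0\ne a\in\F$ and integers $r,d$ write
\[
 \theta_r(a,d)=aq^{2r-d}+a^{-1}q^{d-2r}.
\]

\begin{definition}
A Leonard pair $A,A^*$ of diameter $d$ has \emph{$q$-Racah type} if, for some nonzero $a,b\in\F$,
the sequences $\{\theta_r(a,d)\}_{r=0}^d$ and $\{\theta_r(b,d)\}_{r=0}^d$ are standard orderings
for $A$ and $A^*$ respectively.
\end{definition}

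One more scalar $c$ fixes such a pair up to isomorphism.
The sequence $(a,b,c,d)$ is called a \emph{Huang data}; see Section \ref{sec:pre}.

\begin{definition}[See {\cite[Definition 3.1]{T2}}]
The \emph{universal DAHA of type $(C_1^\vee,C_1)$} is the $\F$-algebra $\Hq$ with invertible
generators $t_0,t_1,t_2,t_3$, subject to the conditions that each $T_i=t_i+t_i^{-1}$ is central and
$t_0t_1t_2t_3=q^{-1}$. Put
\[
 X=t_3t_0,\qquad Y=t_0t_1,\qquad \A=Y+Y^{-1},\qquad \B=X+X^{-1}.
\]
\end{definition}

\begin{definition}[See \cite{NT}]
An $\Hq$-module is \emph{feasible} if it is irreducible, $X$ and $Y$ are diagonalizable on it,
and $t_0$ has two distinct eigenvalues on it.
Leonard pairs $A,A^*$ on $V$ and $A',A^{*\prime}$ on $V'$ are \emph{linked} if $V\oplus V'$ can be
made into a feasible module in which $V,V'$ are the eigenspaces of $t_0$,
$\A$ acts as $A\oplus A'$, and $\B$ acts as $A^*\oplus A^{*\prime}$.
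\end{definition}

The first theorem is \cite[Theorem 1.7]{NT}. (References to \cite{NT} are to the arXiv version.)

\begin{theorem}\label{thm:one}
On either eigenspace of $t_0$ in a feasible $\Hq$-module, the elements $\A,\B$ act as a Leonard
pair of $q$-Racah type.
\end{theorem}

The second theorem is \cite[Theorem 1.8]{NT}, from which one family has to be removed.

\begin{definition}\label{def:exc}
Two Leonard pairs form an \emph{exceptional couple} if, in some order, they have Huang data
$(a,b,c,1)$ and $(qa,qb,qc,0)$ with $c^2=1$ and $abc=q^{-2}$.
\end{definition}

\begin{theorem}\label{thm:two}
Two Leonard pairs of $q$-Racah type are linked if and only if they do not form an exceptional couple
and they have respective Huang data $(a,b,c,d)$, $(a',b',c',d')$ satisfying a row of this table:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|cccc|l}
\text{\rm Case} & d'-d & a'/a & b'/b & c'/c & \text{\rm Inequalities}\\ \hline
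\text{\rm (i)}   & -2 & 1 & 1 & 1 & \\
\text{\rm (ii)}  & -1 & q & q & q & a^2\ne q^{-2d},\quad b^2\ne q^{-2d}\\
\text{\rm (iii)} & 0 & q^2 & 1 & 1 & a^2\ne q^{-2},\quad b^2\ne q^{\pm 2d}\\
\text{\rm (iv)}  & 0 & 1 & q^2 & 1 & a^2\ne q^{\pm 2d},\quad b^2\ne q^{-2}\\
\text{\rm (v)}   & 0 & 1 & 1 & q^2 & a^2\ne q^{\pm 2d},\quad b^2\ne q^{\pm 2d},\quad c^2\ne q^{-2}\\
\text{\rm (vi)}  & 1 & q^{-1} & q^{-1} & q^{-1} & a^2\ne q^{-2d},\quad b^2\ne q^{-2d}\\
\text{\rm (vii)} & 2 & 1 & 1 & 1 &
\end{array}
\]
\end{theorem}

\begin{remark}
The statement in \cite{NT} has the same table but does not exclude exceptional couples,
and in that form it is false.
By Lemma \ref{lem:huang}(ii) there are Leonard pairs with Huang data $(q,q^{-3},1,1)$ and
$(q^2,q^{-2},q,0)$. They satisfy (ii), but they are exceptional, and
Proposition \ref{prop:exc} shows that they are not linked.
The gap is in \cite[Lemma 24.3]{NT}, which in case (ii) asserts an inequality equivalent to
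$abc\ne q^{-d-1}$. This follows from the hypotheses for $d\ge2$, but not for $d=1$.
Thus we prove the statement of \cite{NT} in every case in which it holds.
\end{remark}

\begin{remark}\label{rem:swap}
Interchanging the two Leonard pairs turns (i) into (vii) and (ii) into (vi), and conversely.
\end{remark}

The proof in \cite{NT} divides the modules into five classes.
For each class it constructs a second basis and computes the action of the generators on it.
From these formulas it finds the eigenvalues of $Y$, and then bidiagonal forms for $\A$ and $\B$.
Huang later classified the irreducible $\Hq$-modules \cite{H2}, found their composition factors over
the universal Askey--Wilson algebra \cite{H3}, and generalized Theorem \ref{thm:one} \cite{H4}.
That route also rests on explicit matrices for each class of modules.

Our proof needs none of these formulas. It has three steps.

(A) For each $i$, let $m_i$ be the difference between the multiplicities of the two eigenvalues
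of $t_i$. The eigenspaces of $X$ form a path, and the ends of the path show that
$m=(m_0,m_1,m_2,m_3)$ is one of five vectors.

(B) The vector $m$ and the eigenvalues of the $t_i$ determine the spectrum of $X$.
These data treat $X$ and $Y$ alike, so they also determine the spectrum of $Y$.
The first five rows of the table turn out to be the single formula
\[
 d-d'=m_0,\qquad a'/a=q^{m_1},\qquad c'/c=q^{m_2},\qquad b'/b=q^{m_3}.
\]

(C) Conversely, we build a module by factoring $2\times2$ diagonal matrices.
The eigenvalues of a product of two quadratic operators come in reciprocal pairs, with at most four
exceptions. This one fact shows both that the module is irreducible and that $Y$ is diagonalizable.

Several ingredients are borrowed.
The path, the use of the automorphism $\sigma$, the table \eqref{eq:k}, and the idea of finding $c$
from the Askey--Wilson relations come from \cite{NT}.
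Oblomkov and Stoica \cite{OS} classified the irreducible complex modules by eigenvalue
multiplicities, which they view as roots of $D_4^{(1)}$. They also find common eigenvectors by
counting dimensions, as we do in Lemma \ref{lem:common}.
A cyclic vector is used in \cite{H4} for the same purpose as in Lemma \ref{lem:mf}.
Passing from one eigenvalue to the next, as in (C), is a form of the intertwiner method
for Hecke algebras \cite{Ch}.
Lemmas \ref{lem:quad} and \ref{lem:factor} are classical in substance; see \cite{SP} for the
general theory of two quadratic matrices.
The results we use without proof are Lemmas \ref{lem:split}--\ref{lem:AW} and \ref{lem:ABC}.
They predate \cite{NT} and are quoted there as well.

Sections \ref{sec:pre} and \ref{sec:basic} contain preliminaries.
Step (A) occupies Sections \ref{sec:sig} and \ref{sec:path}, and Theorem \ref{thm:one} is proved in
Section \ref{sec:one}.
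Section \ref{sec:huang} completes (B), and Section \ref{sec:onlyif} proves the ``only if'' direction
of Theorem \ref{thm:two}.
Section \ref{sec:const} carries out (C), and Section \ref{sec:if} proves the ``if'' direction.

\section{Preliminaries on Leonard pairs}\label{sec:pre}

This section states the three facts about Leonard pairs that we quote.

\begin{lemma}[See {\cite[Theorem 3.2]{T1}, \cite[Corollary 6.4]{H1}}]\label{lem:split}
Let $A,A^*$ be a Leonard pair with standard orderings $\{\theta_r(a,d)\}_{r=0}^d$ and
$\{\theta_r(b,d)\}_{r=0}^d$. There are a nonzero $c\in\F$ and a basis $\{u_r\}_{r=0}^d$ such that
\[
 Au_r=\theta_r(a,d)u_r+u_{r+1},\qquad A^*u_r=\theta_r(b,d)u_r+\varphi_ru_{r-1},
\]
where $u_{-1}=u_{d+1}=0$ and
\[
 \varphi_r=\frac{q^{d+1}}{ab}(q^r-q^{-r})(q^{r-d-1}-q^{d-r+1})
 (q^{-r}-abcq^{r-d-1})(q^{-r}-abc^{-1}q^{r-d-1}).
\]
\end{lemma}

In this situation $(a,b,c,d)$ is a \emph{Huang data} of $A,A^*$.
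Clearly Leonard pairs with a common Huang data are isomorphic.
(The definition in \cite{NT} also prescribes the second split sequence. This makes no difference,
because for $d\ge1$ the scalar $\varphi_1$ already determines $c+c^{-1}$.)

Here and below, the signs in an expression such as $a^{\pm1}b^{\pm1}c^{\pm1}$ are independent.

\begin{lemma}[See {\cite[Lemmas 7.2, 7.3, 8.1]{H1}}]\label{lem:huang}
Let $a,b,c\in\F$ be nonzero and let $d\ge0$.
\begin{itemize}
\item[\rm(i)] Suppose $(a,b,c,d)$ is a Huang data of a Leonard pair. If $d\ge1$, its Huang data are
exactly $(a^{\pm1},b^{\pm1},c^{\pm1},d)$. If $d=0$, then $c$ may be replaced by any nonzero scalar.
\item[\rm(ii)] The sequence $(a,b,c,d)$ is a Huang data of some Leonard pair if and only if
\begin{align}
 a^2,\ b^2&\notin\{q^{2d-2},q^{2d-4},\dots,q^{2-2d}\},\label{eq:H1}\\
 a^{\pm1}b^{\pm1}c^{\pm1}&\notin\{q^{d-1},q^{d-3},\dots,q^{1-d}\}.\label{eq:H2}
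\end{align}
\end{itemize}
\end{lemma}

Define $\omega(w,x,y,z)=(w+w^{-1})(x+x^{-1})+(y+y^{-1})(z+z^{-1})$.

\begin{lemma}[See {\cite[Theorem 10.1]{H1}}]\label{lem:AW}
If $A,A^*$ has Huang data $(a,b,c,d)$, then some linear map $A^\varepsilon$ satisfies
\begin{align}
 A+\frac{qA^*A^\varepsilon-q^{-1}A^\varepsilon A^*}{q^2-q^{-2}}
   &=\frac{\omega(q^{d+1},a,b,c)}{q+q^{-1}},\label{eq:AW1}\\
 A^\varepsilon+\frac{qAA^*-q^{-1}A^*A}{q^2-q^{-2}}
   &=\frac{\omega(q^{d+1},c,a,b)}{q+q^{-1}}.\label{eq:AW2}
\end{align}
\end{lemma}

\section{Basic facts about quadratic operators and $\Hq$}\label{sec:basic}

On an irreducible $\Hq$-module each $T_i$ is a scalar, by Schur's lemma.
So the following lemma applies to any two of the $t_i$.

\begin{lemma}\label{lem:quad}
Let $s,t$ be invertible maps on a finite-dimensional space, with $s+s^{-1}=\alpha+\alpha^{-1}$ and
$t+t^{-1}=\beta+\beta^{-1}$ for nonzero $\alpha,\beta\in\F$. Put $P=st$.
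\begin{itemize}
\item[\rm(i)] $P+P^{-1}$ commutes with $s$ and $t$.
\item[\rm(ii)] If $\mu$ is an eigenvalue of $P$ and $\mu^{-1}$ is not, then $s,t$ have a common
eigenvector, and $\mu$ is one of $\alpha^{\pm1}\beta^{\pm1}$.
\item[\rm(iii)] If $v$ is an eigenvector of $s$ or of $t$, then $\F[P^{\pm1}]v$ is invariant under
$s$ and $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Put $f=\alpha+\alpha^{-1}$ and $g=\beta+\beta^{-1}$. Then $P^{-1}=(g-t)(f-s)$, so
\[
 P+P^{-1}=st+ts-ft-gs+fg.
\]
This commutes with $s$, because $s^2=fs-1$ gives $[s,st+ts]=[s^2,t]=f[s,t]$.
By symmetry it commutes with $t$.

(ii): We have $P+P^{-1}-\mu-\mu^{-1}=P^{-1}(P-\mu^{-1})(P-\mu)$, and $P-\mu^{-1}$ is invertible.
So $\ker(P-\mu)$ is an eigenspace of $P+P^{-1}$, and by (i) it contains an eigenvector of $t$.
That vector is also an eigenvector of $s=Pt^{-1}$.

(iii): Suppose $tv\in\F v$. Then $\F v+\F Pv=\F v+\F sv$ is invariant under $s$.
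Since $\F[P^{\pm1}]v=\F[P+P^{-1}](\F v+\F Pv)$, part (i) shows that $\F[P^{\pm1}]v$ is invariant
under $s$. It is then invariant under $t=s^{-1}P$.
If instead $sv\in\F v$, apply this to $P^{-1}=t^{-1}s^{-1}$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\alpha,\beta,\nu\in\F$ be nonzero with $\nu^2\ne1$.
Then $\operatorname{diag}(\nu,\nu^{-1})=st$ for some $s,t\in SL_2(\F)$ with traces
$\alpha+\alpha^{-1}$ and $\beta+\beta^{-1}$. If $\nu=\alpha\beta$, every such $t$ is triangular.
\end{lemma}

\begin{proof}
Write $t=\left(\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right)$. The requirements are
\[
 x+w=\beta+\beta^{-1},\qquad \nu^{-1}x+\nu w=\alpha+\alpha^{-1},\qquad yz=xw-1.
\]
The first two have a unique solution $x,w$, and the third can always be met.
For $\nu=\alpha\beta$ the solution is $x=\beta$, $w=\beta^{-1}$, so $yz=0$.
\end{proof}

The relation $t_0t_1t_2t_3=q^{-1}$ is equivalent to each of its cyclic shifts. In particular
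\[
 t_1t_2=q^{-1}X^{-1},\qquad t_2t_3=q^{-1}Y^{-1}.
\]
Put $\D=qX+q^{-1}X^{-1}$. By Lemma \ref{lem:quad}(i), on an irreducible module $\A$ commutes with
$t_0$, $\B$ commutes with $t_0,t_3$, and $\D$ commutes with $t_1,t_2$.

We use two automorphisms of $\Hq$, the second of which is from \cite[Lemma 4.2]{IT}.
Both are immediate from the defining relations. They send $(t_0,t_1,t_2,t_3)$ to
\[
 \tau:\ (t_2,\ t_3,\ t_0,\ t_1),\qquad\qquad
 \sigma:\ (t_0,\ t_0^{-1}t_3t_0,\ t_1t_2t_1^{-1},\ t_1).
\]
Thus $\tau$ interchanges $X$ with $q^{-1}X^{-1}$, and $\B$ with $\D$.
Also $\sigma(Y)=X$ and $\sigma(X)=t_0^{-1}Yt_0$, so $\sigma$ interchanges $\A$ with $\B$.
For a module $\V$, let $\V^\sigma$ be the same space with each $h\in\Hq$ acting as $\sigma(h)$.
Define $\V^\tau$ in the same way.

\begin{lemma}[See {\cite[Proposition 6.6]{T2}}]\label{lem:ABC}
With $\C=t_0t_2+(t_0t_2)^{-1}$ we have
\begin{align}
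 \A+\frac{q\B\C-q^{-1}\C\B}{q^2-q^{-2}}
  &=\frac{(q^{-1}t_0+qt_0^{-1})T_1+T_2T_3}{q+q^{-1}},\label{eq:R1}\\
 \C+\frac{q\A\B-q^{-1}\B\A}{q^2-q^{-2}}
  &=\frac{(q^{-1}t_0+qt_0^{-1})T_2+T_1T_3}{q+q^{-1}}.\label{eq:R2}
\end{align}
\end{lemma}

\section{The signature of an $\Hq$-module}\label{sec:sig}

In this section we introduce the data from which everything else will be read off.

\begin{definition}
A \emph{signature} is a triple $S=(N,m,k)$ of the following kind.
The integer $N$ is at least $2$.
The vector $m=(m_0,\dots,m_3)$ is $(1,1,1,1)$ if $N$ is odd, and a permutation of $(2,0,0,0)$ if $N$
is even. The vector $k=(k_0,\dots,k_3)$ has nonzero entries in $\F$, and
\begin{equation}\label{eq:det}
 k_0^{m_0}k_1^{m_1}k_2^{m_2}k_3^{m_3}=q^{-N}.
\end{equation}
A module \emph{has signature $S$} if, for each $i$, the element $T_i$ acts as $k_i+k_i^{-1}$ and $t_i$
has characteristic polynomial $(x-k_i)^{(N+m_i)/2}(x-k_i^{-1})^{(N-m_i)/2}$.
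\end{definition}

For a module, \eqref{eq:det} is automatic: take determinants in $t_0t_1t_2t_3=q^{-1}$.
If $\V$ has signature $S$, then $\V^\sigma$ has the signature $S^\sigma$ obtained by interchanging
the indices $1,3$. Similarly $\V^\tau$ has the signature $S^\tau$ obtained by adding $2$ to the
indices modulo $4$.

\begin{definition}\label{def:mu}
For a signature $S$, the sums $m_0+m_3$ and $m_1+m_2$ are $2$ and $0$ in some order. Set
\[
 (Z,\kappa)=\begin{cases}(t_3t_0,\ k_0k_3)&\text{if } m_0+m_3=2,\\
                         (t_1t_2,\ k_1k_2)&\text{if } m_0+m_3=0.\end{cases}
\]
For $0\le j\le N-1$ put $\mu_j=\kappa q^j$ if $j$ is even, and $\mu_j=(\kappa q^{j+1})^{-1}$ if $j$
is odd. Call $S$ \emph{regular} if the $\mu_j$ are distinct.
\end{definition}

Twisting by $\tau$ interchanges the two cases, and changes neither $\kappa$ nor the operator $Z$.
Two of the $\mu_j$ can coincide only if their indices have opposite parity, and
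$\mu_{2r}=\mu_{2s-1}$ means $\kappa^2q^{2(r+s)}=1$. Therefore
\begin{equation}\label{eq:reg}
 S\text{ is regular}\iff \kappa^2q^{2j}\ne1\ \text{ for }1\le j\le N-1.
\end{equation}

\begin{lemma}\label{lem:common}
Suppose a module has signature $S$, and $m_i+m_j=2$ with $i\ne j$.
Then some $v\ne0$ satisfies $t_iv=k_iv$ and $t_jv=k_jv$.
In particular $\mu_0=\kappa$ is an eigenvalue of $Z$.
\end{lemma}

\begin{proof}
We claim that $\dim\ker(t_i-k_i)\ge(N+m_i)/2$ for every $i$.
If $k_i^2\ne1$, then $t_i$ is diagonalizable and equality holds.
If $k_i^2=1$, then $m_i\le1$ by \eqref{eq:det}. Also $(t_i-k_i)^2=0$, so the dimension is at least
$\lceil N/2\rceil=(N+m_i)/2$.
Hence the two kernels have dimensions adding up to more than $N$, and they intersect nontrivially.
\end{proof}

\section{The diagram of $X$}\label{sec:path}

Throughout this section $\V$ is an irreducible module of dimension $N\ge2$ on which $X$ is
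diagonalizable.

\begin{lemma}\label{lem:mf}
Every eigenspace of $X$ has dimension one.
\end{lemma}

\begin{proof}
The eigenvalues of $Y$ form a finite set, so this set is not closed under both
$\mu\mapsto\mu^{-1}$ and $\mu\mapsto q^{-2}\mu^{-1}$.
Hence Lemma \ref{lem:quad}(ii) applies to $Y=t_0t_1$ or to $q^{-1}Y^{-1}=t_2t_3$.
It gives a common eigenvector $v$ of $t_0,t_1$ or of $t_2,t_3$.
Either way, $v$ is an eigenvector of one factor of $X=t_3t_0$ and of one factor of
$q^{-1}X^{-1}=t_1t_2$.
By Lemma \ref{lem:quad}(iii), $\F[X^{\pm1}]v$ is a submodule, so it equals $\V$.
A diagonalizable map with a cyclic vector has simple eigenvalues.
\end{proof}

Call the eigenspaces of $X$ \emph{vertices}, and call the eigenspaces of $\B$ and $\D$
\emph{$\B$-blocks} and \emph{$\D$-blocks}.
The $\B$-blocks are invariant under $t_0,t_3$, and the $\D$-blocks under $t_1,t_2$.
Each vertex lies in one block of each kind.
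Distinct vertices with eigenvalues $\mu,\nu$ share a $\B$-block if and only if $\mu\nu=1$, and they
share a $\D$-block if and only if $\mu\nu=q^{-2}$.
So a block has dimension one or two. In the first case we call it an \emph{end}, and in the second a
\emph{bond}. The \emph{diagram} is the graph on the vertices whose edges are the bonds.

\begin{lemma}\label{lem:path}
The following hold.
\begin{itemize}
\item[\rm(i)] The diagram is a path, along which $\B$-bonds and $\D$-bonds alternate.
There are exactly two ends, one at each extremity.
\item[\rm(ii)] A vertex in a $\B$-bond is invariant under neither $t_0$ nor $t_3$.
A vertex in a $\D$-bond is invariant under neither $t_1$ nor $t_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): A connected component spans a submodule, so the diagram is connected.
Each vertex is on at most one bond of each kind.
A cycle would alternate and have some even length $2r$, forcing $q^{2r}=1$. So we have a path.

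(ii): By $\tau$ it suffices to treat a $\B$-bond.
If one of its vertices is invariant under $t_0$ or $t_3$, it is invariant under both, as $X=t_3t_0$.
Delete the bond. The component containing that vertex then spans a proper submodule,
which is impossible.
\end{proof}

By Lemma \ref{lem:path}(ii), $t_0,t_3$ are not scalar on a $\B$-bond, and $t_1,t_2$ are not scalar on
a $\D$-bond. Therefore
\begin{equation}\label{eq:bond}
 \text{on a bond of its own kind, $t_i$ has characteristic polynomial } x^2-T_ix+1.
\end{equation}

\begin{proposition}\label{prop:sig}
The module $\V$ has a signature. Moreover, every signature $S$ of $\V$ is regular, and the path can be
oriented so that:
\begin{itemize}
\item[\rm(i)] the eigenvalues of $Z$ along the path are $\mu_0,\dots,\mu_{N-1}$;
\item[\rm(ii)] the first vertex is a $\B$-end on which $t_0=k_0$ if $m_0+m_3=2$, and it is a $\D$-end
if $m_0+m_3=0$.
\end{itemize}
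\end{proposition}

\begin{proof}
By \eqref{eq:bond}, only the two ends affect the differences of multiplicities.
If there is one end of each kind, let $k_i$ be the eigenvalue of $t_i$ on the end of its kind.
Then $m=(1,1,1,1)$.
Otherwise we may assume, by $\tau$, that both are $\B$-ends.
Let $t_0,t_3$ act as $k_0,k_3$ on one of them, and as $k_0^{\epsilon},k_3^{\delta}$ on the other, where
$\epsilon,\delta\in\{1,-1\}$. Since $\B$ has different eigenvalues on different blocks,
$\epsilon\ne\delta$. Choosing any $k_1,k_2$ with $T_i=k_i+k_i^{-1}$, we get $m=(2,0,0,0)$ or $(0,0,0,2)$.

Now let $S$ be any signature of $\V$. By $\tau$ we may assume $m_0+m_3=2$.
Lemma \ref{lem:common} gives a vertex on which $t_0=k_0$, $t_3=k_3$ and $X=\kappa$.
It is a $\B$-end by Lemma \ref{lem:path}(ii).
Starting there, the products of adjacent eigenvalues are $q^{-2},1,q^{-2},1,\dots$.
So the eigenvalues are $\mu_0,\dots,\mu_{N-1}$, and they are distinct.
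\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

We first attach to a signature the scalars that will turn out to be Huang data.

\begin{definition}\label{def:abc}
For a signature $S$, define $d,d'$ by $d+1=(N+m_0)/2$ and $d'+1=(N-m_0)/2$.
For $\{i,j,l\}=\{1,2,3\}$ put
\[
 a_i=\begin{cases}k_0k_iq^{d}&\text{if }m_0+m_i=2,\\ k_jk_lq^{d+1}&\text{if }m_0+m_i=0,\end{cases}
 \qquad\qquad a_i'=q^{m_i}a_i.
\]
Write $(a,b,c)=(a_1,a_3,a_2)$ and $(a',b',c')=(a_1',a_3',a_2')$.
\end{definition}

Passing from $S$ to $S^\sigma$ interchanges $a,a'$ with $b,b'$, and fixes $d,d'$.

Let $\V$ be a feasible module, and let $S$ be any signature of $\V$. Then $k_0^2\ne1$.
So $\V$ is the direct sum of the eigenspaces $\V^+$, $\V^-$ of $t_0$ for $k_0$, $k_0^{-1}$,
whose dimensions are $d+1$, $d'+1$. Both are invariant under $\A,\B,\C$ by Lemma \ref{lem:quad}(i).

\begin{proposition}\label{prop:tri}
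In some basis of $\V^+$, the map $\B$ is diagonal with entries $\{\theta_r(b,d)\}_{r=0}^d$ and $\A$ is
irreducible tridiagonal. The same holds for $\V^-$ with $\{\theta_r(b',d')\}_{r=0}^{d'}$.
\end{proposition}

\begin{proof}
Orient the path as in Proposition \ref{prop:sig}, and list the $\B$-blocks in order as $U_0,U_1,\dots$.
The eigenvalues of $X$ on $U_r$ are among $(\kappa q^{2r})^{\pm1}$ if $m_0+m_3=2$, and among
$(\kappa q^{2r+1})^{\pm1}$ otherwise. In both cases $\B=\theta_r(b,d)$ on $U_r$.

By \eqref{eq:bond}, a $\B$-bond meets each of $\V^\pm$ in a line, while a $\B$-end lies in one of them.
Only the first and last $U_r$ can be ends. So the blocks meeting $\V^+$ are consecutive, and so are
those meeting $\V^-$.
If $m_0+m_3=0$, both runs start at the bond $U_0$, and $(b',d')=(b,d)$.
If $m_0+m_3=2$, they start at $U_0$ and $U_1$ respectively, and
$\theta_{r+1}(b,d)=\theta_r(b',d')$ because $d-d'+m_3=2$. This gives the eigenvalues of $\B$.

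Let $W$ be $\V^+$ or $\V^-$, and let $\lambda$ be the eigenvalue of $t_0$ on $W$.
The projection $E$ onto $W$ along the other eigenspace is a polynomial in $t_0$,
so it preserves each $U_r$. For $w\in W$,
\[
 \A w=E\bigl(t_0t_1+(T_1-t_1)t_0^{-1}\bigr)w=(\lambda-\lambda^{-1})Et_1w+\lambda^{-1}T_1w.
\]
Take a nonzero $w_r\in U_r\cap W$ for each block meeting $W$.
As $t_1$ preserves the $\D$-blocks, $t_1U_r\subseteq U_{r-1}+U_r+U_{r+1}$.
So $\A$ is tridiagonal in the basis $\{w_r\}$.

Suppose $U_r,U_s$ meet $W$ and $|r-s|=1$.
Let $L\subseteq U_r$ and $L'\subseteq U_s$ be the vertices of the $\D$-bond that joins them.
We apply Lemma \ref{lem:path}(ii) three times.
First, the $L$-component of $w_r$ is nonzero; otherwise $U_r$ is a bond whose other vertex $\F w_r$ is
invariant under $t_0$.
Second, $t_1L\not\subseteq L$, so the $U_s$-component of $t_1w_r$ is a nonzero vector of $L'$.
Third, $EL'\ne0$, since either $L'=U_s\subseteq W$, or $U_s$ is a bond and $L'$ lies in no eigenspace
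of $t_0$. Hence $w_s$ occurs in $\A w_r$ with a nonzero coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The module $\V^\sigma$ is feasible, with signature $S^\sigma$ and the same spaces $\V^\pm$.
Apply Proposition \ref{prop:tri} to $\V$ and to $\V^\sigma$.
It shows that $\A,\B$ act on $\V^+$ as a Leonard pair with standard orderings
$\{\theta_r(a,d)\}$, $\{\theta_r(b,d)\}$, and on $\V^-$ as a Leonard pair with standard orderings
$\{\theta_r(a',d')\}$, $\{\theta_r(b',d')\}$.
\end{proof}

\section{Huang data from the signature}\label{sec:huang}

In this section we identify $c$ and $c'$, and we interpret the inequalities of Theorem \ref{thm:two}.

By Definition \ref{def:abc}, the five choices of $m$ give the differences and ratios in rows (i)--(v)
of Theorem \ref{thm:two}. Solving for $k$ with the help of \eqref{eq:det}, we find that $k$ or $-k$ is
as follows:
\begin{equation}\label{eq:k}
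\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|c|cccc}
\text{Case}& m & N & k_0&k_1&k_2&k_3\\ \hline
\text{(i)}  &(2,0,0,0)&2d  & q^{-d}&a&c&b\\
\text{(ii)} &(1,1,1,1)&2d+1& (abcq^{1-d})^{1/2}&aq^{-d}/k_0&cq^{-d}/k_0&bq^{-d}/k_0\\
\text{(iii)}&(0,2,0,0)&2d+2& aq&q^{-d-1}&b&c\\
\text{(iv)} &(0,0,0,2)&2d+2& bq&c&a&q^{-d-1}\\
\text{(v)}  &(0,0,2,0)&2d+2& cq&b&q^{-d-1}&a
\end{array}
\end{equation}
Conversely, given nonzero $a,b,c$ and an integer $d$ with $d\ge m_0$, each row defines a signature for
which Definition \ref{def:abc} returns $a,b,c,d$.
The overall sign of $k$ does not affect any condition or formula in which we use this table.

\begin{lemma}\label{lem:omega}
For every signature,
\[
 \omega(q^{-1}k_0,k_2,k_1,k_3)=\omega(q^{d+1},c,a,b),\qquad
 \omega(qk_0,k_2,k_1,k_3)=\omega(q^{d'+1},c',a',b').
\]
\end{lemma}

\begin{proof}
The value $\omega(w,x,y,z)$ is unchanged if we invert an argument, swap $w,x$, swap $y,z$, or swap
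$(w,x)$ with $(y,z)$. By \eqref{eq:k}, this settles every case except (ii).
For (ii), note that $\omega(w,x,y,z)$ is the sum of $u+u^{-1}$ over $u=wx,\ w/x,\ yz,\ y/z$.
On the two left-hand sides these four values are
\[
 cq^{-d-1},\ ab,\ (cq^{d+1})^{-1},\ a/b
 \qquad\text{and}\qquad
 c'q^{-d'-1},\ a'b',\ (c'q^{d'+1})^{-1},\ a'/b'.
\]
Up to order and inversion, they are the values on the right-hand sides.
\end{proof}

\begin{proposition}\label{prop:huang}
Let $\V$ be feasible with signature $S$. Then $\A,\B$ has Huang data $(a,b,c,d)$ on $\V^+$ and
$(a',b',c',d')$ on $\V^-$.
\end{proposition}

\begin{proof}
By the proof of Theorem \ref{thm:one} and Lemma \ref{lem:split}, the pair on $\V^+$ has a Huang data
$(a,b,\tilde c,d)$. If $d=0$ we are done, so let $d\ge1$.
Take $A^\varepsilon$ from Lemma \ref{lem:AW}. On $\V^+$, subtracting \eqref{eq:AW2} from
\eqref{eq:R2} shows that $\C-A^\varepsilon$ is the scalar
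\[
 \gamma=\frac{\omega(q^{-1}k_0,k_2,k_1,k_3)-\omega(q^{d+1},\tilde c,a,b)}{q+q^{-1}}.
\]
Subtracting \eqref{eq:AW1} from \eqref{eq:R1} then shows that $\gamma\B$ is a scalar on $\V^+$.
Since $d\ge1$, this forces $\gamma=0$.
Now Lemma \ref{lem:omega} and $q^{d+1}+q^{-d-1}\ne0$ give $\tilde c+\tilde c^{-1}=c+c^{-1}$.
So $(a,b,c,d)$ is a Huang data by Lemma \ref{lem:huang}(i).
For $\V^-$, repeat the argument with $t_0=k_0^{-1}$ and the second identity of Lemma \ref{lem:omega}.
\end{proof}

\begin{lemma}\label{lem:ineq}
Let $S$ be a signature for which $(a,b,c,d)$ and $(a',b',c',d')$ are Huang data of Leonard pairs.
Then the inequalities in the corresponding row of Theorem \ref{thm:two} hold if and only if
$S$ and $S^\sigma$ are regular and $k_0^2\ne1$.
\end{lemma}

\begin{proof}
We have $\kappa=bq^{-d}$ if $m_0+m_3=2$, and $\kappa=bq^{-d-1}$ otherwise.
So by \eqref{eq:reg}, $S$ is regular if and only if $b^2\ne q^{2e}$ for all integers $e$ in the
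following range:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
(m_0,m_3)&\text{Range of }e&\text{Remaining condition}\\ \hline
(2,0)&1-d\le e\le d-1&\text{none}\\
(1,1)&-d\le e\le d-1&b^2\ne q^{-2d}\\
(0,2)&-d-1\le e\le d-1&b^2\ne q^{-2}\\
(0,0)&-d\le e\le d&b^2\ne q^{\pm2d}
\end{array}
\]
Condition \eqref{eq:H1} for $b$ covers $|e|\le d-1$. In the third row, \eqref{eq:H1} for $b'=q^2b$
also covers $|e+2|\le d-1$, which leaves at most $e=-1$. This explains the last column.
For $S^\sigma$ we get the same table with $a,m_1$ in place of $b,m_3$.

By \eqref{eq:k}, $k_0^2\ne1$ holds in case (i) because $d\ge2$, and in case (ii) by \eqref{eq:H2}
because $d\ge1$. In cases (iii), (iv), (v) it says $a^2\ne q^{-2}$, $b^2\ne q^{-2}$, $c^2\ne q^{-2}$
respectively. Together these conditions are the inequalities of Theorem \ref{thm:two}.
\end{proof}

\section{Proof of Theorem \ref{thm:two}; the ``only if'' direction}\label{sec:onlyif}

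We dispose of the exceptional couples first.

\begin{proposition}\label{prop:exc}
The Leonard pairs in an exceptional couple are not linked.
\end{proposition}

\begin{proof}
Take $a,b,c$ as in Definition \ref{def:exc}, and suppose a feasible module $\V$ links the pairs.
Its signature has $N=3$ and $m=(1,1,1,1)$.
Proposition \ref{prop:huang} gives Huang data $(\tilde a,\tilde b,\tilde c,1)$ and
$(q\tilde a,q\tilde b,q\tilde c,0)$ for the two pairs, and
$k_0^2=\tilde a\tilde b\tilde c$ by \eqref{eq:k}.

By Lemma \ref{lem:huang}(i), $\tilde a$ is $a$ or $a^{-1}$.
The pair of diameter $0$ shows that $q\tilde a+(q\tilde a)^{-1}=qa+(qa)^{-1}$.
For $\tilde a=a^{-1}$ this reads $(q-q^{-1})(a-a^{-1})=0$. So $\tilde a=a$ in either case.
Likewise $\tilde b=b$, and $\tilde c=c$ because $c^2=1$. Hence $k_0^2=abc=q^{-2}$.

By Proposition \ref{prop:sig}, the last two vertices form a $\B$-bond, and on the last one $X$ has
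eigenvalue $\mu_2=k_0k_3q^2=k_3k_0^{-1}$.
By \eqref{eq:bond} and Lemma \ref{lem:factor}, $t_0$ is triangular on this bond.
This contradicts Lemma \ref{lem:path}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}; ``only if'']
Suppose a feasible module $\V$ links the pairs on $V$ and $V'$.
They are not an exceptional couple, by Proposition \ref{prop:exc}.
By Proposition \ref{prop:sig}, $\V$ has a signature $S$, and both $S$ and $S^\sigma$ are regular.
Also $k_0^2\ne1$.
If $V=\V^+$, then Proposition \ref{prop:huang} and Lemma \ref{lem:ineq} give one of (i)--(v).
If $m_0=0$, we can always arrange $V=\V^+$ by inverting $k_0$.
If $m_0\ne0$ and $V=\V^-$, we get (i) or (ii) with the pairs interchanged.
This is (vii) or (vi), by Remark \ref{rem:swap}.
\end{proof}

\section{Construction of a module with a given signature}\label{sec:const}

The following condition also appears in the irreducibility criteria of \cite{OS,H2}.

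\begin{definition}\label{def:nonres}
A signature is \emph{nonresonant} if
\begin{itemize}
\item[(i)] for odd $N$: no $k_i^2$ is among $q^{-2},q^{-4},\dots,q^{1-N}$;
\item[(ii)] for even $N$, with $m_i=2$: no product $k_i\prod_{j\ne i}k_j^{\pm1}$ is among
$q^{-1},q^{-3},\dots,q^{1-N}$.
\end{itemize}
\end{definition}

This is symmetric in the four indices, so it passes from $S$ to $S^\sigma$ and $S^\tau$.
We will also use the following form of \eqref{eq:det}, valid when $m_0+m_3=2$:
\begin{equation}\label{eq:last}
 (\kappa q^N)^{-1}=
 \begin{cases}k_1k_2&\text{if }m=(1,1,1,1),\\
              k_0k_3^{-1}&\text{if }m=(2,0,0,0),\\
              k_0^{-1}k_3&\text{if }m=(0,0,0,2).\end{cases}
\end{equation}

\begin{lemma}\label{lem:walk}
Let $S$ be regular and nonresonant, and let $\W$ be any module on which $T_i=k_i+k_i^{-1}$ for all $i$.
If one of $\mu_0,\dots,\mu_{N-1}$ is an eigenvalue of $Z$ on $\W$, then all of them are.
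\end{lemma}

\begin{proof}
By $\tau$ we may assume $m_0+m_3=2$, so $Z=X$. Let $1\le j\le N-1$.
The eigenvalues $\mu_{j-1},\mu_j$ of $X$ correspond to the reciprocal eigenvalues
$(\kappa q^j)^{\pm1}$ of $t_3t_0=X$ if $j$ is even, and of $t_1t_2=q^{-1}X^{-1}$ if $j$ is odd.
By Lemma \ref{lem:quad}(ii), either both occur or neither does, provided that
\begin{equation}\label{eq:goal}
 \kappa q^j\ne k_0^{\pm1}k_3^{\pm1}\quad(j\text{ even}),\qquad\qquad
 \kappa q^j\ne k_1^{\pm1}k_2^{\pm1}\quad(j\text{ odd}).
\end{equation}
So it suffices to prove \eqref{eq:goal}. Since $q$ is not a root of unity, \eqref{eq:reg} gives
\[
 \kappa q^j\ne\kappa^{\pm1}\quad(j\text{ even}),\qquad\qquad
 \kappa q^j\ne(\kappa q^N)^{\pm1}\quad(j\equiv N \bmod 2).
\]
If $N$ is even, this and \eqref{eq:last} prove \eqref{eq:goal} for even $j$.
For odd $j$, \eqref{eq:goal} is nonresonance.
If $N$ is odd, it remains to exclude $\kappa q^j=(k_0/k_3)^{\pm1}$ for even $j$, and
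$\kappa q^j=(k_1/k_2)^{\pm1}$ for odd $j$.
The first says that $k_0^2$ or $k_3^2$ is $q^{-j}$.
By \eqref{eq:last}, the second says that $k_1^2$ or $k_2^2$ is $q^{j-N}$.
Both contradict nonresonance.
\end{proof}

\begin{proposition}\label{prop:const}
Suppose $S$ is nonresonant and both $S$ and $S^\sigma$ are regular.
Then there is an irreducible module with signature $S$ on which $X$ and $Y$ are diagonalizable.
\end{proposition}

\begin{proof}
We first build a module $\V$ with signature $S$ on which $Z$ has the eigenvalues
$\mu_0,\dots,\mu_{N-1}$. For this step we may assume, by $\tau$, that $m_0+m_3=2$.
Take a basis $v_0,\dots,v_{N-1}$ and set $Xv_j=\mu_jv_j$.
For $1\le j\le N-1$, work on the plane $\F v_{j-1}+\F v_j$.
Use Lemma \ref{lem:factor} to factor $X$ as $t_3t_0$ if $j$ is even, and to factor $q^{-1}X^{-1}$ as
$t_1t_2$ if $j$ is odd, where each $t_i$ has determinant $1$ and trace $k_i+k_i^{-1}$.
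The lemma applies with $\nu=(\kappa q^j)^{-1}$, by \eqref{eq:reg}.
Put $t_0v_0=k_0v_0$ and $t_3v_0=k_3v_0$.
Two generators are still undefined on $v_{N-1}$. In the three cases of \eqref{eq:last}, let them act as
\[
 (t_1,t_2)=(k_1,k_2),\qquad (t_0,t_3)=(k_0,k_3^{-1}),\qquad (t_0,t_3)=(k_0^{-1},k_3).
\]
Then $t_3t_0=X$, $t_1t_2=q^{-1}X^{-1}$ and $t_i+t_i^{-1}=k_i+k_i^{-1}$ on the whole space.
So we have an $\Hq$-module $\V$. It has signature $S$, and $X$ is diagonalizable on it.

On a nonzero submodule, $Z$ has some $\mu_j$ as an eigenvalue. By Lemma \ref{lem:walk} it has all
$N$ of them, so the submodule is $\V$. Thus $\V$ is irreducible.

Finally, $\V^\sigma$ has the regular nonresonant signature $S^\sigma$.
By Lemmas \ref{lem:common} and \ref{lem:walk}, $X$ has $N$ distinct eigenvalues on $\V^\sigma$.
It acts there as $t_0^{-1}Yt_0$, so $Y$ is diagonalizable on $\V$.
\end{proof}

\section{Proof of Theorem \ref{thm:two}; the ``if'' direction}\label{sec:if}

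Take two Leonard pairs that are not an exceptional couple, with Huang data satisfying a row of the
table. By Remark \ref{rem:swap} we may assume that the row is one of (i)--(v).
Define a signature $S$ by \eqref{eq:k}.

\begin{lemma}\label{lem:nonres}
The Huang data can be chosen, within the same row, so that $S$ is nonresonant.
\end{lemma}

\begin{proof}
In case (i), nonresonance is exactly \eqref{eq:H2}.

Consider case (ii). Here $k_1^2=ab^{-1}c^{-1}q^{-d-1}$, and $k_2^2,k_3^2$ are obtained by permuting
$a,b,c$. By \eqref{eq:H2}, none of these is among $q^{-2},q^{-4},\dots,q^{-2d}$.
For $k_0^2=abcq^{1-d}$, \eqref{eq:H2} excludes all these values but the last.
So we need only $abc\ne q^{-d-1}$.
If $d\ge2$, this is the instance $a'b'c'\ne q^{1-d'}$ of \eqref{eq:H2}.
Suppose $d=1$ and $abc=q^{-2}$. Then $c^2\ne1$, since the couple is not exceptional.
By Lemma \ref{lem:huang}(i) we may replace $c,c'$ by $c^{-1},qc^{-1}$, after which $abc\ne q^{-2}$.

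In case (iii), nonresonance says that no $qa\,b^{\pm1}c^{\pm1}$ is among $q^d,q^{d-2},\dots,q^{-d}$.
If $d\ge1$, then \eqref{eq:H2} for $(a,b,c,d)$ excludes all these values but the last, and
\eqref{eq:H2} for $(q^2a,b,c,d)$ excludes the last.
Cases (iv) and (v) with $d\ge1$ follow by permuting $a,b,c$.
If $d=0$ in cases (iii)--(v), then $c$ and $c'$ are arbitrary by Lemma \ref{lem:huang}(i).
Keep the ratio $c'/c$ fixed. Nonresonance and the inequalities of the row forbid only finitely many
values of $c$, and we choose any other value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}; ``if'']
Choose the Huang data as in Lemma \ref{lem:nonres}.
By Lemma \ref{lem:ineq}, $S$ and $S^\sigma$ are regular and $k_0^2\ne1$.
Let $\V$ be the module from Proposition \ref{prop:const}.
On it $t_0$ has the distinct eigenvalues $k_0,k_0^{-1}$, with multiplicities $d+1,d'+1$.
So $\V$ is feasible.
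By Proposition \ref{prop:huang}, the Leonard pairs on $\V^+$ and $\V^-$ have Huang data $(a,b,c,d)$ and
$(a',b',c',d')$. They are therefore isomorphic to the given pairs.
Transporting the module structure along the two isomorphisms shows that the given pairs are linked.
\end{proof}

\end{document}
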